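\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{mmse}
\allowdisplaybreaks

\begin{document}
\title{Sharp Bounds for Information Constrained Optimal Transport:\\
From Pr\'ekopa, to Bobkov, to Talagrand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Information constrained optimal transport asks for the cheapest coupling of two measures whose mutual information is at most $R$. When one measure is standard Gaussian, Bai, Wu and \"Ozg\"ur bounded the quadratic cost in terms of the entropy power of the other. We replace the entropy power by the area under the mutual information curve of a Gaussian channel. This gives a stronger transportation inequality, which needs no density and is tight for every Gaussian measure at every rate. We also show that the best achievable correlation always lies between $2/\pi$ and $1$ times this area truncated at height $R$, and that both constants are optimal for every $R>0$. The proof rests on a vector-valued Gaussian isoperimetric inequality. As an application, we find the optimal constants in the Bayesian form of the majorizing measure theorem.
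\end{abstract}

\section{Introduction}

Transportation inequalities compare the cost of moving one measure onto another with quantities from information theory. For a Gaussian target they lead to concentration of measure, to converses in network information theory, and to estimates for Gaussian processes. In this paper we determine how accurately the cost of transport to a Gaussian is described by the information that the source conveys over an additive Gaussian channel.

\subsection{Optimal Transport to a Gaussian}

Let $\gamma_n=\mathcal N(0,I_n)$, and let $Z$ be a random vector in $\R^n$. Throughout, random vectors have finite second moments and logarithms are natural. The squared Wasserstein distance $W_2^2(P_Z,\gamma_n)$ is the least value of $\E\|Z-Y\|^2$ over all couplings of $Z$ with $Y\sim\gamma_n$. Talagrand's inequality \cite{Tal96} bounds it by $2D(P_Z\|\gamma_n)$, with equality for translates of $\gamma_n$. Its dimensional refinement \cite{BBG,BWO} is tight for all isotropic Gaussians.

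\subsection{Information Constrained Optimal Transport}

Bai, Wu and \"Ozg\"ur \cite{BWO} allow only couplings with $I(Z;Y)\le R$. The resulting cost is
\begin{equation}\label{e:w}
W_2^2(P_Z,\gamma_n;R)=\E\|Z\|^2+n-2w(Z;R),\qquad
w(Z;R)\triangleq\sup_{Y\sim\gamma_n:\ I(Z;Y)\le R}\E[Z\cdot Y].
\end{equation}
Their main theorem states that for $P_Z\ll\gamma_n$,
\begin{equation}\label{e:BWO}
W_2^2(P_Z,\gamma_n;R)\le \E\|Z\|^2+n-2n\sqrt{\mathsf N(Z)\,(1-e^{-2R/n})},
\qquad \mathsf N(Z)\triangleq\frac{e^{2h(Z)/n}}{2\pi e}.
\end{equation}
Extensions to other reference measures and related entropy inequalities appear in \cite{WSS,AC,Liu23}. Inequality \eqref{e:BWO} is tight for isotropic Gaussians. However, it says nothing when $Z$ is discrete, and it degenerates as soon as $Z$ has small variance in a single direction.

Recent work has found the correct order of magnitude for every $Z$. Liu \cite{Liu25,Liu26} showed that $w(Z;R)$ is equivalent to a truncated rate-distortion integral, up to universal constants inherited from Dudley's bound and the majorizing measure theorem. Zadik \cite{Zadik} showed that the Gaussian width of a set is at least one half of the integrated minimum mean-square error (MMSE) of any prior on that set; see also \cite{PZ}. These results do not identify the optimal constants, and they do not recover \eqref{e:BWO}. Our aim is to obtain bounds that are both universal and sharp.

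\subsection{Summary of Results}

Let $N\sim\gamma_n$ be independent of $Z$, and define
\begin{equation}\label{e:area}
I_Z(t)\triangleq I(Z;Z+tN),\qquad
\cI(Z;R)\triangleq\int_0^\infty\min\{I_Z(t),R\}\,dt .
\end{equation}
We write $w(Z)$ and $\cI(Z)$ when $R=\infty$. Our main result, proved in Section~\ref{S:NTI}, is that for every $Z$ and every $R\in(0,\infty]$,
\begin{equation}\label{e:main}
\frac2\pi\,\cI(Z;R)\ \le\ w(Z;R)\ \le\ \cI(Z;R).
\end{equation}
Neither constant can be improved at any $R$. At $R=\infty$, the left inequality is an equality exactly when $Z$ is Gaussian, with arbitrary covariance. From this case we also obtain
\begin{equation}\label{e:scalar}
W_2^2(P_Z,\gamma_n;R)\le \E\|Z\|^2+n-\frac4\pi\sqrt{1-e^{-2R/n}}\int_0^\infty I(Z;Z+tN)\,dt,
\end{equation}
which is strictly stronger than \eqref{e:BWO} unless $Z$ is isotropic Gaussian. A matrix version of \eqref{e:scalar} is tight for all Gaussians at all rates.

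The geometric fact behind the constant $2/\pi$ is an isoperimetric inequality for vector-valued functions of a Gaussian vector. We prove it in Section~\ref{S:Geometry} from the matrix-valued Pr\'ekopa theorem. In Section~\ref{S:Application} we apply \eqref{e:main} to Gaussian processes, where it raises Zadik's constant $1/2$ to the optimal value $2/\pi$ and gives the optimal reverse bound.

\section{New Transportation Inequalities}\label{S:NTI}

We first fix notation. The letters $G,G',N,N'$ denote standard Gaussian vectors, independent of each other. We put $\Var(Z)=\E\|Z-\E Z\|^2$, and $\|M\|_*$ is the sum of the singular values of a matrix $M$. For $c\ge0$ and $b\in\R^n$, the Cauchy--Schwarz inequality and the singular value decomposition give
\begin{equation}\label{e:facts}
\begin{gathered}
w(cZ+b)=c\,w(Z),\qquad |w(Z)-w(Z')|\le\sqrt{n\,\E\|Z-Z'\|^2},\\
w(Z)\le\sqrt{n\Var(Z)},\qquad w(MG)=\|M\|_* .
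\end{gathered}
\end{equation}
The function $I_Z$ is nonincreasing, $I_Z(t)\le\Var(Z)/(2t^2)$, and $\cI(cZ)=c\,\cI(Z)$. We will use the following form of the conditional Talagrand inequality.

\begin{proposition}[{\cite[Theorem II.3]{BWO}}]\label{P:cond}
Let $Y\sim\gamma_n$ be coupled with $Z$ so that $I(Z;Y)\le r<\infty$. Then the supremum of $\E[\bar N\cdot Y]$, over all $\bar N\sim\gamma_n$ that are coupled with $(Z,Y)$ and independent of $Z$, is at least $ne^{-r/n}$.
\end{proposition}

\subsection{Sharpening Talagrand's Inequality}

We begin with the unconstrained problem, from which all our lower bounds on $w$ are derived.

\begin{theorem}\label{T:free}
For every random vector $Z$ in $\R^n$, we have $w(Z)\ge\frac2\pi\cI(Z)$. That is,
\[
W_2^2(P_Z,\gamma_n)\le\E\|Z\|^2+n-\frac4\pi\int_0^\infty I(Z;Z+tN)\,dt .
\]
Equality holds if and only if $Z$ is Gaussian, with possibly singular covariance.
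\end{theorem}

\subsection{Information Constrained OT}

The next theorem is the direct strengthening of \eqref{e:BWO}.

\begin{theorem}\label{T:matrix}
For $0<R<\infty$, let $\mathcal A_R$ be the set of symmetric matrices $0\preceq A\prec I_n$ with $-\frac12\ln\det(I_n-A^2)\le R$. For every random vector $Z$ in $\R^n$,
\[
W_2^2(P_Z,\gamma_n;R)\le\E\|Z\|^2+n-\frac4\pi\sup_{A\in\mathcal A_R}\cI(AZ).
\]
Equality holds whenever $Z$ is Gaussian.
\end{theorem}

The choice $A=\sqrt{1-e^{-2R/n}}\,I_n$ gives \eqref{e:scalar}. To compare this with \eqref{e:BWO}, let $Z$ have a density. The entropy power inequality gives
\[
\frac2\pi\,\cI(Z)\ge\frac n\pi\int_0^\infty\ln\Big(1+\frac{\mathsf N(Z)}{t^2}\Big)dt=n\sqrt{\mathsf N(Z)},
\]
and by its equality case the inequality is strict unless $Z$ is isotropic Gaussian.

We now state the two-sided bound, together with a dimensional refinement of its upper half.

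\begin{theorem}\label{T:two}
For every random vector $Z$ in $\R^n$ and every $R\in(0,\infty]$,
\begin{equation}\label{e:two}
\frac2\pi\,\cI(Z;R)\le w(Z;R)\le n\int_0^\infty\Big(1-e^{-\min\{I_Z(t),R\}/n}\Big)dt\le\cI(Z;R).
\end{equation}
For each fixed $R\in(0,\infty]$, the ratio $w(Z;R)/\cI(Z;R)$ has infimum $2/\pi$ and supremum $1$ over all $n$ and all nonconstant $Z$.
\end{theorem}

\subsection{Entropy Regularization and Rate-Distortion}

Theorem~\ref{T:two} gives explicit versions of the two main results of \cite{Liu26}. Let $R_Z(\cdot)$ be the rate-distortion function of $Z$ under squared Euclidean distortion.

\begin{corollary}\label{C:RD}
For every $\lambda>0$,
\[
\frac2\pi\int_{\pi\lambda/2}^\infty I_Z(t)\,dt\le\sup_{Y\sim\gamma_n}\big\{\E[Z\cdot Y]-\lambda I(Z;Y)\big\}\le\int_\lambda^\infty I_Z(t)\,dt .
\]
Moreover, $\frac2\pi\mathcal R\le w(Z;R)\le2\mathcal R$, where $\mathcal R=\int_0^\infty\sqrt{2\min\{R_Z(\sigma^2),R\}}\,d\sigma$.
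\end{corollary}

The proof is in Appendix~\ref{A:RD}. We do not claim that the constants in the rate-distortion form are optimal. We also leave open whether the first lower bound can be replaced by $\frac2\pi\int_{\lambda/2}^\infty I_Z(t)\sqrt{1-\lambda^2/(4t^2)}\,dt$, which is the exact value for Gaussian $Z$. Theorem~\ref{T:free} is the case $\lambda=0$ of that question.

\subsection{Proofs of the New Transportation Inequalities}

We prove Theorem~\ref{T:free} first and deduce the other lower bounds from it. We use Theorem~\ref{T:iso} below, whose proof is independent of this subsection. It states that $w(F(G))\le\E\|\nabla F(G)\|_*$ for $C^1$ maps $F$, with equality when $F$ is the gradient of a convex function.

Both sides of \eqref{e:main} come from the function
\[
a(t)\triangleq w(Z+tN)-nt,\qquad t\ge0 .
\]
By \eqref{e:facts}, $t\mapsto w(Z+tN)$ is $n$-Lipschitz, so $a$ is Lipschitz and nonincreasing. The coupling $Y=N$ and the bound $w(Z+tN)\le\sqrt{n\Var(Z)+n^2t^2}$ show that
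\begin{equation}\label{e:a}
0\le a(t)\le\frac{\Var(Z)}{2t}.
\end{equation}
In particular, $a$ decreases from $a(0)=w(Z)$ to $0$.

\begin{proof}[Proof of Theorem \ref{T:free}]
Fix $s>0$ and let $X=Z+sN$, which has a smooth, positive and bounded density. Let $T$ be the Brenier map from $\gamma_n$ to $P_X$, i.e., the gradient of a convex function that pushes $\gamma_n$ forward to $P_X$. Between smooth positive densities on $\R^n$ this map is a smooth diffeomorphism \cite{CEF}. Let $\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of the symmetric matrix $\nabla T(G)$. Then
\begin{equation}\label{e:spectral}
w(X)=\E\sum_{i=1}^n\lambda_i,\qquad I_Z(s)=h(X)-h(sN)=\E\sum_{i=1}^n\ln\frac{\lambda_i}{s}.
\end{equation}
The first identity is the equality case of Theorem~\ref{T:iso}, and the second is the change of variables formula. Since $\sum_i\lambda_i$ and $\sum_i\ln\lambda_i$ are integrable, so is $\sum_i|\ln\lambda_i|$.

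For $t>0$, consider $F(x,y)=T(x)+ty$ on $\R^{2n}$. Its Jacobian has singular values $\sqrt{\lambda_i^2+t^2}$, and $F(G,G')$ has the law of $Z+\sqrt{s^2+t^2}\,N$. Theorem~\ref{T:iso} therefore gives
\begin{equation}\label{e:bobkov}
w\big(Z+\sqrt{s^2+t^2}\,N\big)\le\E\sum_{i=1}^n\sqrt{\lambda_i^2+t^2}.
\end{equation}
Put $k(\lambda,t)=(\sqrt{\lambda^2+t^2}-\lambda)/t^2$. Subtracting \eqref{e:bobkov} from the first identity in \eqref{e:spectral}, we get
\begin{equation}\label{e:diff}
\frac{a(s)-a(\sqrt{s^2+t^2})}{t^2}\ge\E\sum_{i=1}^n\big[k(s,t)-k(\lambda_i,t)\big].
\end{equation}
The function $k$ decreases in $\lambda$, and $\int_0^\infty-\partial_\lambda k(\lambda,t)\,dt=1/\lambda$. Hence $k(s,t)-k(\lambda,t)$ has constant sign in $t$ and integrates to $\ln(\lambda/s)$. We may thus integrate \eqref{e:diff} over $t$ using Fubini's theorem, and obtain
\begin{equation}\label{e:abel}
I_Z(s)\le\int_0^\infty\frac{a(s)-a(\sqrt{s^2+t^2})}{t^2}\,dt=\int_s^\infty\frac{-a'(r)}{\sqrt{r^2-s^2}}\,dr .
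\end{equation}
Here the inequality uses the second identity in \eqref{e:spectral}, and the equality is Tonelli's theorem. Finally, $\int_0^r(r^2-s^2)^{-1/2}ds=\pi/2$ for every $r>0$. Integrating \eqref{e:abel} over $s$ gives
\[
\cI(Z)\le\frac\pi2\int_0^\infty-a'(r)\,dr=\frac\pi2\,w(Z).
\]

We turn to the equality case. If $Z$ is Gaussian and its covariance has eigenvalues $\sigma_i^2$, then $I_Z(t)=\frac12\sum_i\ln(1+\sigma_i^2/t^2)$. Thus $\cI(Z)=\frac\pi2\sum_i\sigma_i=\frac\pi2w(Z)$.

Conversely, suppose that equality holds. Then for some $s>0$, \eqref{e:bobkov} is an equality for almost every $t$. For such $t$, \eqref{e:a} applied to $X$ gives
\[
\E\sum_{i=1}^n2t\Big(\sqrt{\lambda_i^2+t^2}-t\Big)\le\Var(X).
\]
Letting $t\to\infty$, monotone convergence yields $\E\sum_i\lambda_i^2\le\Var(T(G))$. So $T$ attains equality in the Gaussian Poincar\'e inequality, and is therefore affine. Hence $Z+sN$ is Gaussian, and so is $Z$ by Cram\'er's theorem.
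\end{proof}

\begin{proof}[Proof of Theorem \ref{T:matrix}]
We use the coupling of \cite{BWO} with a matrix in place of a scalar. Let $A\in\mathcal A_R$. Couple $Y_1\sim\gamma_n$ with $Z$ so that $\E[AZ\cdot Y_1]=w(AZ)$, and let $Y_2\sim\gamma_n$ be independent of $(Z,Y_1)$. Then $Y=AY_1+(I_n-A^2)^{1/2}Y_2$ has law $\gamma_n$, and
\[
I(Z;Y)\le I(Y_1;Y)\le R,\qquad \E[Z\cdot Y]=w(AZ)\ge\tfrac2\pi\cI(AZ).
\]
This proves the inequality.

Now let $Z$ be Gaussian with covariance $\Sigma$, and consider any coupling with $I(Z;Y)\le R$. Write $Z=\E Z+\Sigma^{1/2}G$, drawing the component of $G$ in $\ker\Sigma$ independently, so that $I(G;Y)=I(Z;Y)$. Put $M=\E[GY^{\mathsf T}]$ and $A=(MM^{\mathsf T})^{1/2}$. Gaussians maximize entropy for a given covariance, so $I(G;Y)\ge-\frac12\ln\det(I_n-A^2)$, and thus $A\in\mathcal A_R$. Moreover,
\[
\E[Z\cdot Y]=\tr(\Sigma^{1/2}M)\le\|\Sigma^{1/2}M\|_*=\|A\Sigma^{1/2}\|_*=\tfrac2\pi\cI(AZ).
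\]
This proves the equality statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
We prove \eqref{e:two} here. The optimality of the constants is shown in Appendix~\ref{A:opt}.

\emph{Lower bound.} By Theorem~\ref{T:free} we may assume $R<\infty$. As in \cite{Liu26}, we impose the information constraint through a random codebook. Let $M=\lfloor e^{kR}\rfloor$, let $C=(C_1,\dots,C_M)$ have i.i.d.\ entries with law $P_Z^{\otimes k}$, and let $J$ be a uniform index independent of $C$. Conditionally on $C$, couple $J$ with $Y\sim\gamma_{nk}$ so as to maximize $\E[C_J\cdot Y\mid C]$. This can be done measurably in $C$ \cite[Corollary 5.22]{Villani}.

Then $C_J\sim P_Z^{\otimes k}$, and $Y$ is independent of $C$. For every Borel set $E$,
\[
\mathbb P((C_J,Y)\in E)\le\sum_{j=1}^M\mathbb P((C_j,Y)\in E)=M\,(P_Z^{\otimes k}\otimes\gamma_{nk})(E),
\]
so $I(C_J;Y)\le kR$. The $k$ blocks of $C_J$ are independent, which gives $\sum_{i=1}^kI(C_{J,i};Y_i)\le kR$. By convexity, the average of the laws of the pairs $(C_{J,i},Y_i)$ is a coupling of $P_Z$ and $\gamma_n$ with mutual information at most $R$. Applying Theorem~\ref{T:free} conditionally on $C$, we get
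\begin{equation}\label{e:code}
w(Z;R)\ge\frac1k\E[C_J\cdot Y]\ge\frac2\pi\int_0^\infty\frac1k\,I(C_J;V_t\mid C)\,dt,\qquad V_t=C_J+tN',
\end{equation}
where $N'\sim\gamma_{nk}$ is independent of $(C,J)$.

Fix $t$. Let $f(v|c)$ be the channel density, let $f(v)$ be the unconditional density of $V_t$, and put $\imath=\ln\big(f(V_t|C_J)/f(V_t)\big)$. Jensen's inequality, applied to the codewords other than $C_J$, gives
\begin{align*}
I(C_J;V_t\mid C)&=-\E\ln\Big(\frac1M\sum_{j=1}^M\frac{f(V_t|C_j)}{f(V_t|C_J)}\Big)\\
&\ge-\E\ln\Big(\frac1M+e^{-\imath}\Big)\ge\E\min\{\ln M,\imath\}-\ln2 .
\end{align*}
The variable $\imath$ is a sum of $k$ i.i.d.\ integrable terms with mean $I_Z(t)$, so $\imath/k\to I_Z(t)$ in $L^1$. The lower bound follows from Fatou's lemma in \eqref{e:code}.

\emph{Upper bound.} Put $\theta(r)=n(1-e^{-r/n})$. If $Y\sim\gamma_n$ and $I(Z;Y)\le r<\infty$, then Proposition~\ref{P:cond} gives
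\begin{equation}\label{e:line}
\E[Z\cdot Y]\le a(t)+t\,\theta(r)\qquad\text{for all }t\ge0 .
\end{equation}
Fix $s>0$, and let $Y$ be the function of $Z+sN$ that attains $w(Z+sN)$. Then $I(Z;Y)\le I_Z(s)$. With $\delta=n-\E[N\cdot Y]$, we have
\[
a(t)\ge\E[Z\cdot Y]-t\delta\quad\text{for all }t\ge0,\text{ with equality at }t=s .
\]
Comparing the equality at $t=s$ with \eqref{e:line} shows that $\delta\le\theta(I_Z(s))$. The inequality for $t>s$ then shows that $-a'(s)\le\theta(I_Z(s))$ wherever $a$ is differentiable. Consequently,
\[
a(t)\le\int_t^\infty\theta(I_Z(s))\,ds .
\]
For $R=\infty$, take $t=0$. For $R<\infty$, \eqref{e:line} gives $w(Z;R)\le t\theta(R)+\int_t^\infty\theta(I_Z(s))\,ds$, and we take $t=\inf\{s>0:I_Z(s)\le R\}$. This proves the middle inequality in \eqref{e:two}. The last one holds because $\theta(r)\le r$.
\end{proof}

\section{Geometry: Concavity and Isoperimetry}\label{S:Geometry}

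The argument above needs to know that the Brenier map is the most economical way to produce a given law from Gaussian noise. This section makes that statement precise and proves it.

\subsection{A Vector-Valued Isoperimetric Inequality in Gaussian Space}

\begin{theorem}\label{T:iso}
Let $F:\R^m\to\R^n$ be $C^1$, let $G\sim\gamma_m$, and assume $\E\|F(G)\|^2<\infty$. Then
\begin{equation}\label{e:iso}
w(F(G))\le\E\|\nabla F(G)\|_* .
\end{equation}
Equality holds if $m=n$ and $F$ is the gradient of a convex function.
\end{theorem}

For $n=1$, \eqref{e:iso} is the Gaussian isoperimetric inequality integrated over the level sets of $F$, and \eqref{e:bobkov} is an integrated form of Bobkov's inequality \cite{Bobkov}. When $F$ approximates a map onto the vertices of a regular simplex, the right side of \eqref{e:iso} measures the Gaussian perimeter of a partition. This is the setting of the multi-bubble theorem of Milman and Neeman \cite{MN}.

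The proof has two steps. We first show that $w$ is concave in the Gram matrix of the support points, which yields a differential inequality on the probability simplex. We then integrate that inequality along Brownian motion.

Both steps have close relatives. The second follows the semigroup and martingale proofs of Gaussian isoperimetry \cite{BL,BM}, and differential inequalities on the simplex are central to \cite{MN}. A Hessian bound in the Gram matrix for semi-discrete transport, and the passage from it to a first-moment inequality through a supporting hyperplane, appear in the recent work \cite{Sullivan} on spherical and Euclidean multi-bubbles. We claim no priority for that principle. We give a short proof of the Gaussian version that we need.

\subsection{Concavity in the Gram Matrix}

\begin{definition}[Nakano log-concavity]
Let $g$ be a $C^2$ map from $\R^\ell$ to the positive definite $d\times d$ matrices. It is called N-log-concave if, at every point and for all $u_1,\dots,u_\ell\in\R^d$,
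\[
Q_g(u)\triangleq\sum_{j,k}u_k^{\mathsf T}(\partial_j\partial_kg)\,u_j-\Big\|g^{-1/2}\sum_j(\partial_jg)\,u_j\Big\|^2\le0 .
\]
\end{definition}

\begin{proposition}[{Raufi \cite{Raufi}; see \cite[Theorem 1]{CE}}]\label{P:Raufi}
Let $g(h,x)$ be N-log-concave on $\R^{\ell_0}\times\R^{\ell_1}$, with $\int\|g(h,x)\|\,dx<\infty$ for every $h$. Then $h\mapsto\int g(h,x)\,dx$ is N-log-concave.
\end{proposition}

Fix $d\ge1$ and $\epsilon>0$, and put $\eta=\epsilon\ln(d+1)$. Let $\Delta=\{p\in\R^d:p_i>0,\ \sum_ip_i<1\}$. We view $p\in\Delta$ as the law of a label $J\in\{0,\dots,d\}$ with $\mathbb P(J=i)=p_i$ for $i\ge1$. For a $d\times d$ matrix $K\succeq0$ and $H\sim\mathcal N(0,K)$, define
\begin{gather*}
\Lambda(h)=\epsilon\ln\Big(1+\sum_{i=1}^de^{h_i/\epsilon}\Big),\qquad \Psi_K(h)=\E\Lambda(h+H),\\
V(p,K)=\min_{h\in\R^d}\{\Psi_K(h)-p\cdot h\}.
\end{gather*}
The function being minimized is smooth and coercive, and its Hessian is positive definite. Let $L=L(p,K)$ be this Hessian at the unique minimizer. By Legendre duality, $V$ is smooth in $p$ and
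\begin{equation}\label{e:hess}
\nabla_p^2V=-L^{-1}.
\end{equation}
Suppose that $z_0=0$ and that $K$ is the Gram matrix of vectors $z_1,\dots,z_d$ in any Euclidean space. Kantorovich duality says that
\[
w(z_J)=\inf_{h\in\R^d}\big\{\E\max(0,H_1+h_1,\dots,H_d+h_d)-p\cdot h\big\}.
\]
Since $\Lambda$ exceeds the maximum by an amount between $0$ and $\eta$,
\begin{equation}\label{e:soft}
w(z_J)\le V(p,K)\le w(z_J)+\eta .
\end{equation}

\begin{lemma}\label{L:concave}
For $p\in\Delta$ and $K,K'\succeq0$,
\[
V(p,K')\le V(p,K)+\tfrac12\tr\big(L(p,K)(K'-K)\big).
\]
\end{lemma}

\begin{proof}
We first check that $g_0=\nabla^2\Lambda$ is N-log-concave. By scaling we may take $\epsilon=1$ for this step. The derivatives of $\Lambda$ at $h$ are then the cumulants of a random vector taking the values $0,e_1,\dots,e_d$. Let $\xi$ be this vector minus its mean, so that $g_0=\E[\xi\xi^{\mathsf T}]$. If $B$ is the symmetric part of the matrix $[u_1,\dots,u_d]$, the formulas for the third and fourth cumulants give
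\[
Q_{g_0}(u)=\Var(\xi^{\mathsf T}B\xi)-2\tr(Bg_0Bg_0)-\big\|g_0^{-1/2}\,\E[(\xi^{\mathsf T}B\xi)\,\xi]\big\|^2 .
\]
The last squared norm is the variance of the best affine predictor of $\xi^{\mathsf T}B\xi$ from $\xi$. The $d+1$ values of $\xi$ are affinely independent, so every function of $\xi$ is affine. The first and last terms therefore cancel, and $Q_{g_0}(u)=-2\tr(Bg_0Bg_0)\le0$.

Next let $g(h,x)=g_0(h+K^{1/2}x)\,e^{-\|x\|^2/2}$. Attach vectors $u_j$ to the variables $h_j$ and vectors $u'_l$ to the variables $x_l$. With $\tilde u_j=u_j+\sum_l(K^{1/2})_{jl}u'_l$, direct differentiation gives
\[
Q_g(u,u')=e^{-\|x\|^2/2}\Big(Q_{g_0}(\tilde u)-\sum_l(u'_l)^{\mathsf T}g_0\,u'_l\Big)\le0 .
\]
By Proposition~\ref{P:Raufi}, $\nabla^2\Psi_K$ is N-log-concave for every $K\succeq0$.

Now put $B=K'-K$ and $\Psi=\Psi_{K+\alpha B}$ for $\alpha\in[0,1]$. All derivatives of $\Lambda$ of positive order are bounded. Hence $\Psi$ is smooth in $(\alpha,h)$, and Gaussian interpolation gives $\partial_\alpha\Psi=\frac12\sum_{i,j}B_{ij}\partial_i\partial_j\Psi$. Let $v(\alpha)=V(p,K+\alpha B)$. By the implicit function theorem, with all terms evaluated at the minimizing $h$,
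\begin{align*}
v'(\alpha)&=\partial_\alpha\Psi=\tfrac12\tr(B\nabla^2\Psi),\\
v''(\alpha)&=\partial_\alpha^2\Psi-(\nabla\partial_\alpha\Psi)^{\mathsf T}(\nabla^2\Psi)^{-1}\nabla\partial_\alpha\Psi=\tfrac14Q_{\nabla^2\Psi}(u)\le0,
\end{align*}
where $u_1,\dots,u_d$ are the columns of $B$. Therefore $v(1)\le v(0)+v'(0)$.
\end{proof}

\begin{lemma}\label{L:moment}
Let $J\sim p\in\Delta$ be coupled in any way with $G\sim\gamma_m$. Let $S$ be the $d\times m$ matrix with rows $\E[G\,\mathbf 1(J=i)]$, $i=1,\dots,d$. Then for every $K\succeq0$,
\[
\tr\big(S^{\mathsf T}L(p,K)^{-1}S\big)\le V(p,K)+\eta .
\]
\end{lemma}

\begin{proof}
Call the left side $\kappa$. Let $y_0=0$, let $y_1,\dots,y_d\in\R^m$ be the rows of $L^{-1}S$, and let $K'=L^{-1}SS^{\mathsf T}L^{-1}$ be their Gram matrix. Then $\E[y_J\cdot G]=\tr(LK')=\kappa$. By \eqref{e:soft} and Lemma~\ref{L:concave},
\[
\kappa\le w(y_J)\le V(p,K')\le V(p,K)+\tfrac12\kappa-\tfrac12\tr(LK).
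\]
Thus $\kappa\le2V(p,K)-\tr(LK)$.

It remains to bound $\tr(LK)$ from below. The minimizer $h$ satisfies $\E\nabla\Lambda(h+H)=p$. Also $\Lambda(x)-x\cdot\nabla\Lambda(x)\le\eta$, because this difference is $\epsilon$ times the entropy of a law on $d+1$ points. Gaussian integration by parts now gives
\[
\tr(LK)=\E[H\cdot\nabla\Lambda(h+H)]=\E[(h+H)\cdot\nabla\Lambda(h+H)]-p\cdot h\ge V(p,K)-\eta ,
\]
which proves the lemma.
\end{proof}

\subsection{From Concavity to Isoperimetry}

\begin{proof}[Proof of Theorem \ref{T:iso}]
Let $(B_r)_{0\le r\le1}$ be a standard Brownian motion in $\R^m$. Write $w(Z|B_r)$ for the average of $w$ over the conditional laws of $Z$ given $B_r$. We claim that for every square integrable $Z=F(B_1)$,
\begin{equation}\label{e:noise}
w(Z)\le\frac{w(Z|B_r)}{\sqrt{1-r}},\qquad0\le r<1 .
\end{equation}
By \eqref{e:facts}, both sides are continuous in $Z\in L^2$ and invariant under translation. So it suffices to treat $Z=z_J$, where $z_0=0$ and the label $J\in\{0,\dots,d\}$ is a function of $B_1$ taking each value with positive probability. Let $K$ be the Gram matrix of $z_1,\dots,z_d$, and put $U(p)=V(p,K)+\eta$.

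For $r<1$, the conditional law $p_r\in\Delta$ of $J$ given $B_r$ is a smooth function of $(r,B_r)$. It is a martingale, and
\[
dp_r=(1-r)^{-1/2}S_r\,dB_r,
\]
where $S_r$ has rows $\E[G_r\mathbf 1(J=i)\mid B_r]$ and $G_r=(B_1-B_r)/\sqrt{1-r}$. By It\^o's formula and \eqref{e:hess}, the drift of $U(p_r)/\sqrt{1-r}$ equals
\[
\frac{U(p_r)-\tr\big(S_r^{\mathsf T}L(p_r,K)^{-1}S_r\big)}{2(1-r)^{3/2}} .
\]
Given $B_r$, the vector $G_r$ is standard Gaussian, so this drift is nonnegative by Lemma~\ref{L:moment}. By \eqref{e:soft} the process is bounded on compact subintervals of $[0,1)$, and so it is a submartingale. Thus $U(p_0)\le\E U(p_r)/\sqrt{1-r}$. Letting $\epsilon\to0$ and using \eqref{e:soft} proves \eqref{e:noise}.

Suppose now that $F$ is $C^1$ with compact support, and put $\delta=\sqrt{1-r}$. Given $B_r=x$, the vector $Z$ has the law of $F(x+\delta G')$. As $\delta\to0$, the quotient $(F(x+\delta G')-F(x))/\delta$ converges to $\nabla F(x)G'$ in $L^2$, uniformly in $x$. By \eqref{e:facts},
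\[
\delta^{-1}w(F(x+\delta G'))\to\|\nabla F(x)\|_*\qquad\text{uniformly in }x .
\]
Letting $r\to1$ in \eqref{e:noise} gives \eqref{e:iso} for such $F$.

For general $F$, let $\chi_k(x)=\chi(x/k)$, where $\chi$ is a smooth, compactly supported, radially nonincreasing cutoff with $\chi(0)=1$. Then $\chi_kF\to F$ in $L^2(\gamma_m)$, and
\[
\|\nabla(\chi_kF)\|_*\le\|\nabla F\|_*+\|F\|\,\|\nabla\chi_k\| .
\]
Letting $k\to\infty$ proves \eqref{e:iso}.

Finally, if $F$ is the gradient of a convex function, then $\|\nabla F\|_*=\tr\nabla F\ge0$. Integrating by parts against $\chi_k$ and using monotone convergence, we get $\E\|\nabla F(G)\|_*=\E[G\cdot F(G)]\le w(F(G))$. So equality holds.
\end{proof}

\section{An Application to Gaussian Processes}\label{S:Application}

For a compact set $\mathcal T\subset\R^n$, let $\mathcal W(\mathcal T)=\E\max_{z\in\mathcal T}z\cdot G$ be its Gaussian width. The majorizing measure theorem \cite{Tal87} determines $\mathcal W(\mathcal T)$ up to universal constants. Zadik \cite{Zadik} gave it a Bayesian form in terms of
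\[
\mathcal Z(\mathcal T)=\sup_{P_Z:\ Z\in\mathcal T}\int_0^\infty\mmse_Z(s)\,ds,\qquad
\mmse_Z(s)=\E\big\|Z-\E[Z\mid sZ+N]\big\|^2 .
\]
He proved that $\mathcal W\ge\frac12\mathcal Z$, and that $\mathcal Z$ dominates a constant multiple of the majorizing measure functional. Our inequalities give the exact range of the ratio $\mathcal W/\mathcal Z$.

\begin{proposition}\label{P:width}
For every compact $\mathcal T\subset\R^n$,
\[
\frac2\pi\,\mathcal Z(\mathcal T)\le\mathcal W(\mathcal T)\le\mathcal Z(\mathcal T).
\]
Neither constant can be improved uniformly in $n$.
\end{proposition}

\begin{proof}
The I-MMSE formula \cite{GSV} reads
\begin{equation}\label{e:immse}
I_Z(t)=\int_0^{1/t}s\,\mmse_Z(s)\,ds .
\end{equation}
By Tonelli's theorem, $\cI(Z)=\int_0^\infty\mmse_Z(s)\,ds$. Also $w(Z)\le\mathcal W(\mathcal T)$ whenever $Z\in\mathcal T$, with equality when $Z$ is a maximizer of $z\cdot G$. Taking suprema in \eqref{e:main} with $R=\infty$ gives both bounds.

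Let $\mathcal T=\{e_1,\dots,e_n\}$. Every prior satisfies $I_Z(t)\le\min\{\ln n,1/(2t^2)\}$, so $\mathcal Z(\mathcal T)\le\sqrt{2\ln n}$. Since $\mathcal W(\mathcal T)=(1-o(1))\sqrt{2\ln n}$, the constant $1$ is optimal.

Next fix $\delta>0$, and let $\mathcal T$ be the centered ball of radius $\sqrt{(1+\delta)n}$, so that $\mathcal W(\mathcal T)\le n\sqrt{1+\delta}$. Let $Z$ have the law of $G$ conditioned on $G\in\mathcal T$. Conditioning on the indicator of this event gives
\[
\frac n2\ln(1+t^{-2})=I_G(t)\le\ln2+I_Z(t)+\frac{\E[\|G\|^2\,\mathbf 1(G\notin\mathcal T)]}{2t^2}.
\]
The last term vanishes as $n\to\infty$. By Fatou's lemma, $\mathcal Z(\mathcal T)\ge(\frac\pi2-o(1))n$. As $\delta$ is arbitrary, the constant $2/\pi$ is optimal.
\end{proof}

\appendices

\section{Optimality of the Constants in Theorem \ref{T:two}}\label{A:opt}

For $R=\infty$, Gaussian vectors attain the ratio $2/\pi$. The uniform law on $\{e_1,\dots,e_n\}$ has $w(Z)=\E\max_iG_i$ and $\cI(Z)\le\sqrt{2\ln n}$, so its ratio tends to $1$.

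Let $0<R<\infty$. For $Z\sim\gamma_n$, define $\vartheta\in(0,\pi/2)$ by $\cos\vartheta=e^{-R/n}$. Theorem~\ref{T:matrix} and a direct integration give
\begin{equation}\label{e:theta}
w(Z;R)\ge n\sin\vartheta,\qquad\cI(Z;R)=n\vartheta .
\end{equation}
As $n\to\infty$ we have $\vartheta\to0$, so the ratio tends to $1$.

For the lower constant, let $Z=\beta G$, where $\beta$ is an independent Bernoulli variable with mean $q=n^{-2}$. Conditioning on $\beta$ gives $I_Z(t)\ge qI_G(t)$. By \eqref{e:theta},
\[
\cI(Z;R)\ge q\,\cI(G;R/q)=qn\arccos(e^{-nR})=\big(\tfrac\pi2-o(1)\big)qn .
\]
On the other hand, every coupling with $Y\sim\gamma_n$ satisfies
\[
2\,\E[Z\cdot Y]\le\E[\beta\|G\|^2]+\E[\beta\|Y\|^2]\le qn+q(n+n^{2/3})+\E\big(\|Y\|^2-n-n^{2/3}\big)_+ .
\]
By the chi-square tail bound, the last term decays faster than any power of $n$. Hence $w(Z;R)\le(1+o(1))qn$, and the ratio tends to $2/\pi$.

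\section{Proof of Corollary \ref{C:RD}}\label{A:RD}

For $s>0$ we have $\cI(Z;R)\le sR+\int_s^\infty I_Z(t)\,dt$, with equality at $R=I_Z(s)$. Hence, for $c>0$,
\[
\sup_{0\le R<\infty}\{c\,\cI(Z;R)-\lambda R\}=c\int_{\lambda/c}^\infty I_Z(t)\,dt .
\]
The regularized value equals $\sup_R\{w(Z;R)-\lambda R\}$, so the first claim follows from \eqref{e:main}.

For the second claim, let $D(r)$ be the distortion-rate function of $Z$, and let $\ell(r)$ be the length of the interval $\{t>0:I_Z(t)>r\}$. By Tonelli's theorem,
\[
\cI(Z;R)=\int_0^R\ell(r)\,dr,\qquad\mathcal R=\int_0^R\sqrt{\frac{D(r)}{2r}}\,dr .
\]
If $I_Z(t)\le r$, then $\mmse_Z(1/t)\ge D(r)$. Since $\mmse_Z$ is nonincreasing, \eqref{e:immse} then gives $r\ge D(r)/(2t^2)$. Hence $\ell(r)\ge\sqrt{D(r)/(2r)}$.

In the other direction, any reproduction $\hat Z$ with $(Z,\hat Z)$ independent of $N$ satisfies
\[
I_Z(t)\le I(Z;\hat Z)+I(Z;Z+tN\mid\hat Z)\le I(Z;\hat Z)+\frac{\E\|Z-\hat Z\|^2}{2t^2}.
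\]
So $I_Z(t)\le r+D(r)/(2t^2)$, and $\ell(2r)\le\sqrt{D(r)/(2r)}$. Together these bounds give $\mathcal R\le\cI(Z;R)\le2\mathcal R$, and \eqref{e:main} completes the proof.

\end{document}
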